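\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tw}{\operatorname{tw}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Positive entropy in the spatial isosceles three-body problem]{Positive topological entropy across the critical energy in the spatial isosceles three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marco asked whether the isosceles three-body problem has positive topological entropy on its compact energy surfaces. For every mass ratio outside a discrete set, we prove that it does for all energies in an interval ending at the critical level. For these mass ratios there are also horseshoes at the critical level, and at all higher negative energies outside a discrete set. On all these surfaces the number of periodic orbits, shown to be infinite off the critical level by Hu, Liu, Ou, Qiao and Salom\~ao, grows exponentially. We also settle the case they left open: for every mass ratio, the critical energy surface has infinitely many periodic orbits. The main argument plays the twist produced by Kepler's third law against the recurrence forced by area preservation.
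\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In the spatial isosceles three-body problem, two equal masses revolve on opposite sides of an axis and a third mass travels on the axis. Write $\alpha>0$ for the ratio of one of the equal masses to the third, and $\varpi>0$ for the angular momentum. The reduced Hamiltonian is
\begin{equation}\label{eq:H}
H=\frac{p_r^2+p_z^2}{2}+\frac{\varpi^2}{2r^2}-\frac1r-\frac{4}{\alpha\sqrt{r^2+(1+2\alpha)z^2}}.
\end{equation}
Every negative energy can be scaled to $-1$. As in \cite{HLOSY,HLOQS}, we label the surface $\fM=H^{-1}(-1)$ by
\[
\beta=\frac1{1+4/\alpha}\in(0,1),\qquad \fe=\sqrt{1-2\varpi^2\beta^2}\in(0,1).
\]
It is a three-sphere when $\beta^2+\fe^2<1$, and otherwise $z$ is unbounded on it. The value $\fe=\sqrt{1-\beta^2}$ is the \emph{critical level}.

Chaotic motions were found in the restricted limit $\alpha=\infty$ by Alekseev \cite{Al} and Moser \cite{Mo}, following Sitnikov. Alekseev also treated large $\alpha$, and Moeckel \cite{Moe} treated small $\varpi$. These constructions take place on unbounded energy surfaces. For the compact ones, Marco asked whether the topological entropy is positive \cite[Problem 6]{ACS}. Hu, Liu, Ou, Salom\~ao and Yu \cite{HLOSY} constructed global surfaces of section on them. Using embedded contact homology, Hu, Liu, Ou, Qiao and Salom\~ao \cite[Corollary 1.3]{HLOQS} then proved that every compact $\fM$ has infinitely many periodic orbits. They reached the same conclusion above the critical level \cite[Theorem 1.8]{HLOQS}, and left open both the critical level and Marco's question. Their compact result has since been extended to other potentials \cite{HOQY}, and a minimax construction of a non-planar periodic orbit appears in \cite{SS}. We know of no earlier proof of positive entropy on a compact or critical energy surface of \eqref{eq:H}.

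We say that $\fM$ \emph{has a horseshoe} if it contains a hyperbolic periodic orbit with a transverse homoclinic orbit. This is an open condition on $(\beta,\fe)$. It implies that the flow has positive entropy on a compact invariant set. A trajectory is \emph{parabolic} in the future, or in the past, if $|z|\to\infty$ and $p_z\to0$ in that direction of time. At the critical level exactly one trajectory arrives from each end $z=\pm\infty$, and the two are mirror images (Lemma \ref{lem:par}). Our first result holds for every mass ratio.

\begin{thm}\label{thm:1}
Let $\beta^2+\fe^2=1$. If the trajectory arriving from $z=+\infty$ is not parabolic in the future, then $\fM$ has a horseshoe.
\end{thm}

The reason is a comparison of two exponents. In the section $z=0$, the points that reach height $L$ fill a disk with area of order $1/L$. This disk therefore meets one of its first $O(L)$ iterates. On the other hand, the binary turns about $L^{3/2}$ times during such an excursion. We show that each intermediate iterate can undo only a bounded number of these turns, however much it distorts the disk. The turns that survive produce the horseshoe.

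The second result shows that the remaining alternative rarely prevents chaos. Its proof uses analytic continuation in the mass ratio, controlled by an estimate on the action.

\begin{thm}\label{thm:2}
There is a set $\mathcal B\subset(0,1)$, with no accumulation point in $(0,1)$, with the following property. For every $\beta\notin\mathcal B$ there is $\delta(\beta)>0$ such that $\fM$ has a horseshoe whenever
\[
\big|\fe-\sqrt{1-\beta^2}\big|<\delta(\beta).
\]
\end{thm}

\begin{cor}\label{cor}
Let $\beta\notin\mathcal B$ and $\sqrt{1-\beta^2}-\delta(\beta)<\fe<\sqrt{1-\beta^2}$. Then the flow on the three-sphere $\fM$ has positive topological entropy. The number $N(T)$ of its simple periodic orbits of period at most $T$ satisfies $\liminf_{T\to\infty}T^{-1}\log N(T)>0$.
\end{cor}

This answers Marco's question on an interval of energies for every mass ratio outside a discrete set. It is not a full answer: we do not treat compact surfaces far below the critical level, we do not locate $\mathcal B$ or decide whether it is empty, and $\delta(\beta)$ is not explicit.

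Next consider the region $\mathcal S=\{(\beta,\fe)\in(0,1)^2:\beta^2+\fe^2>1\}$. It is noted in \cite{HLOQS} that the entropy is positive there if the stable and unstable manifolds of infinity meet transversely. We only need these manifolds to be different, and we prove that they almost always are. Let $\cE\subset\mathcal S$ be the set where they coincide, meaning that every trajectory parabolic in the past is parabolic in the future.

\begin{thm}\label{thm:3}
The following hold.
\begin{itemize}
\item[(i)] For $(\beta,\fe)\in\mathcal S\setminus\cE$, the surface $\fM$ has a horseshoe. It contains a trajectory that is parabolic in the past and bounded in the future. It also contains an oscillatory trajectory, with $\liminf|z|=0$ and $\limsup|z|=\infty$ in both directions of time.
\item[(ii)] The set $\cE$ is closed in $\mathcal S$ and is locally the zero set of a non-zero real-analytic function. In particular, it is nowhere dense and has measure zero.
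\item[(iii)] The set $\mathcal B$ can be chosen so that, for $\beta\notin\mathcal B$, the values $\fe\geq\sqrt{1-\beta^2}$ for which $\fM$ has no horseshoe can accumulate only at $1$.
\end{itemize}
\end{thm}

The last result has no exceptional parameters. A \emph{brake orbit} is a periodic orbit on which $(p_r,p_z)$ vanishes somewhere.

\begin{thm}\label{thm:4}
For every $(\beta,\fe)\in(0,1)^2$, including the critical level, $\fM$ has infinitely many brake orbits.
\end{thm}

Its main new case is the critical one. The compact case is a direct combination of \cite{HLOQS} with a theorem of Kang \cite{Ka}, and the case $\mathcal S\setminus\cE$ is contained in \cite[Theorem 1.8]{HLOQS}.

Several ideas used below come from earlier work. The infinite twist near infinity and the use of analyticity in a parameter are in \cite{Mo}; for \eqref{eq:H} above the critical level, the twist is \cite[Proposition 5.2]{HLOQS}. Forcing invariant manifolds to meet by area preservation goes back to Conley and McGehee. Analogues of the entropy statement in Theorem \ref{thm:3}(i) for hyperbolic periodic orbits are proved in \cite{dPS,LS}, and Paradela and Terracini \cite{PT} derive oscillatory motions from non-coincidence in a restricted problem. The stretching of arcs is the method of Kennedy and Yorke \cite{KY}. Our bookkeeping of twists is modeled on the annular projections of Masur and Minsky \cite{MM}.

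\section{Proof of Theorem \ref{thm:1}}

\subsection{The height function}
Put
\[
a=\frac4\alpha=\frac1\beta-1,\qquad m=a+8,\qquad \kappa=\frac am,\qquad \epsilon=\frac12-\varpi^2=\frac{\beta^2+\fe^2-1}{2\beta^2}.
\]
The critical level is $\epsilon=0$, and $\mathcal S$ becomes $\{a>0,\ 0<\epsilon<1/2\}$. Replace $(r,z,t)$ by $(\varpi^2r,\varpi^2\sqrt\kappa\,Z,\varpi^3t)$, and set $R=\sqrt{r^2+Z^2}$ and $u=r^{-1}-1+i\dot r\in\C$. The equations of motion and the energy relation become
\begin{gather}
\dot u=ir^{-2}u-iarR^{-3},\qquad \ddot Z=-mZR^{-3},\label{eq:ode}\\
|u|^2+\kappa\dot Z^2=2\epsilon+2a/R.\label{eq:en}
\end{gather}
The coordinate $u$ identifies each of the sections $\{Z=0,\ \pm\dot Z>0\}$ with the open disk
\[
\Upsilon=\{|u-a|^2<2\epsilon+2a+a^2\}.
\]
On all of $\fM$ we have $u\in\overline\Upsilon$, so $0<r_-\le r\le r_+<\infty$. Flow maps between transverse sections of the form $\{Z=\mathrm{const}\}$ or $\{\dot Z=\mathrm{const}\}$ preserve $d\dot r\wedge dr$. We write $|B|$ for the corresponding area of a set $B\subset\Upsilon$, and $\cN$ for complex conjugation. Until the last paragraph of Section \ref{sec:brake} we assume $\epsilon\ge0$.

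For $x\in\Upsilon$, let the \emph{height} $\ell(x)\in(0,\infty]$ be the supremum of $|Z|$ on the forward trajectory of $x$ before the next zero of $Z$. Since $Z$ is strictly concave where it is positive, either $|Z|$ increases to infinity, or it has one nondegenerate maximum, the \emph{apex}, and then returns to zero. Hence $\ell$ is continuous, jointly in $(x,a,\epsilon)$. Put
\[
D^s=\{\ell=\infty\},\qquad D^u=\cN D^s,\qquad c_L=\{\ell=L\},\qquad B_L=\{\ell\ge L\}.
\]
Passing to the next zero of $Z$ defines an area-preserving analytic diffeomorphism
\[
g:\Upsilon\setminus D^s\to\Upsilon\setminus D^u .
\]
By the symmetry $Z\mapsto-Z$, its square is the first return map to $\{Z=0,\ \dot Z>0\}$. Time reversal gives $g(c_L)=\cN c_L$.

On either half of an excursion of height $L$ in $\{Z\geq0\}$, regarding $r$ as a function of $Z$, we have
\begin{equation}\label{eq:speed}
\dot Z^2=2m\int_Z^L\frac{s\,ds}{(r^2+s^2)^{3/2}}\ \ge\ \frac{2m}{\sqrt{r_+^2+Z^2}}-\frac{2m}{\sqrt{r_+^2+L^2}}.
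\end{equation}
In particular, $\ell\to0$ at $\partial\Upsilon$. The apexes at height $L$ form the curve
\[
\Gamma_L=\{u:\ |u|^2=2\epsilon+2a(r^2+L^2)^{-1/2}\}.
\]
This is a regular analytic Jordan curve for all $L\ge0$. Indeed, $U(r)=\frac12(r^{-1}-1)^2-a(r^2+L^2)^{-1/2}$ has a single critical point, because $r^3U'$ is strictly increasing, and $U(1)<\epsilon<U(\infty)$. So $c_L$ is a regular analytic Jordan curve. The compact set $B_L$ has non-empty interior and has its boundary in $c_L$, so it is the disk bounded by $c_L$. By Stokes' theorem, $|B_L|$ is the area enclosed by $\Gamma_L$. Thus
\begin{equation}\label{eq:area}
|B_L|=\frac{2\pi a+o(1)}{L}\quad\text{if }\epsilon=0,\qquad\qquad |D^s|=\big|\{|u|^2\le2\epsilon\}\big|\quad\text{if }\epsilon>0.
\end{equation}
In this section, all estimates for $\epsilon=0$ are uniform for $a$ in a fixed compact interval $I\subset(0,\infty)$.

The next lemma is proved in Appendix \ref{app}. For fixed $\epsilon>0$ and $a$, part (ii) follows from McGehee's theorem \cite{Mc}.

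\begin{lem}\label{lem:par}
{\rm(i)} If $\epsilon=0$, then $D^s$ is a single point $P^s=P^s(a)$, whose trajectory is parabolic. The function $P^s$ is real-analytic on $[0,\infty)$, with $P^s(0)=0$ and $\Im P^s(a)>0$ for small $a>0$.

{\rm(ii)} If $\epsilon>0$, then $D^s$ is a closed disk, and its parabolic points are exactly its boundary points. The boundary has a regular parametrization that is, locally in the parameters, jointly analytic with $(a,\epsilon)$. It shrinks to $P^s(a)$ as $\epsilon\to0$.
\end{lem}

When $\epsilon=0$ we set $P^u=\cN P^s$ and define $g(P^s)=P^u$. Since $g(c_L)=\cN c_L$, this extends $g$ to an area-preserving homeomorphism of $\Upsilon$ that depends continuously on $a$. The point $P^s$ has minimal period $k$ exactly when the trajectory arriving from infinity crosses $Z=0$ precisely $k$ times and then escapes.

\subsection{High excursions}
If the term containing $a$ is dropped from the first equation of \eqref{eq:ode}, then $|u|$ and $\arg u$ are the eccentricity and the true anomaly of a Kepler orbit. For $|u|<1$, let $v$ be the complex number with modulus $|u|$ whose argument is the mean anomaly. It is classical that $u\mapsto v$ is an analytic diffeomorphism of the unit disk, fixing the real axis and commuting with $\cN$. In this coordinate,
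\begin{equation}\label{eq:v}
\dot v=i(1-|v|^2)^{3/2}v+aR^{-3}Y(v)
\end{equation}
with $Y$ analytic. For large $L$, the angle $\phi=\arg v$ is a coordinate on $\Gamma_L$. Let $x(L,\phi)\in c_L$ be the point whose apex has angle $\phi$. Then $(\ell,\phi)$ are coordinates on a neighborhood of $D^s$ with $D^s$ removed, and $g(x(L,\phi))=\cN x(L,-\phi)$. If $\phi=0$, both velocities vanish at the apex.

\begin{lem}\label{lem:twist}
For $\epsilon>0$, let $P^s$ be a suitable interior point of $D^s$, and let $P^u=\cN P^s$. For every $\epsilon\geq0$ there is a continuous real function $\Theta(L,\phi)$, defined for large $L$ and periodic in $\phi$, such that $x=x(L,\phi)$ satisfies
\begin{equation}\label{eq:arg}
\arg(g(x)-P^u)=\phi+\Theta(L,\phi),\qquad \arg(x-P^s)=\phi-\Theta(L,-\phi),
\end{equation}
and $\Theta\to+\infty$ uniformly in $\phi$ as $L\to\infty$. If $\epsilon=0$, then
\begin{equation}\label{eq:kepler}
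\Theta(L,\phi)=\Big(\frac{\pi}{\sqrt{8m}}+o(1)\Big)L^{3/2},
\end{equation}
and for large $L$ the curve $c_L$ is a radial graph about some point.
\end{lem}

\begin{proof}
The second identity in \eqref{eq:arg} follows from the first by reversibility. We therefore study the descent from the apex.

Suppose $\epsilon>0$, and fix a large $Z_0$. During the descent from $L$ to $Z_0$ we have $\dot Z^2\le2m/Z$. So $|u|^2\ge\epsilon$ by \eqref{eq:en}, and $\frac d{dt}\arg u\ge r_+^{-2}/2$ by \eqref{eq:ode}. The duration of this descent tends to infinity with $L$. Through $u$, the section $\{Z=Z_0,\ \dot Z<0\}$ is the open disk inside $\Gamma_{Z_0}$. The flow gives an orientation-preserving embedding $F$ of this disk into $\Upsilon$. At $u=0$ we have $\dot Z^2>2m/Z_0$, so $P^u:=F(0)$ is interior to $D^u$. The function $\arg(F(u)-F(0))-\arg u$ has a continuous determination for $u\ne0$, bounded on compact subsets of the disk. This proves the case $\epsilon>0$.

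Now let $\epsilon=0$. Put $p=-\dot Z$, $q=1/Z$ and $\sigma=(1+r^2q^2)^{3/2}$. Since $\dot p=mq^2/\sigma>0$, we can use $p$ as the independent variable. By \eqref{eq:en} and \eqref{eq:v},
\begin{equation}\label{eq:p}
\frac{dq}{dp}=\frac{p\sigma}m,\qquad \frac{dv}{dp}=i\Omega v+\kappa qY(v),\qquad
\Omega=\frac{\sigma}{mq^2}\big(1+\kappa p^2-2aq\sigma^{-1/3}\big)^{3/2}.
\end{equation}
We work on $0\le p\le p_0$, with $p_0$ small and $L\ge p_0^{-2}$. There $q\le2p_0^2$ and $v=O(p_0)$. The constants implied by $O(\cdot)$ are independent of $p_0$ and $L$. With $\rho=\sqrt{2a/L}$, the initial data satisfy
\[
q(0)=1/L,\qquad \partial_\phi v(0)=i\rho e^{i\phi}\big(1+O(L^{-2})\big).
\]

Let $M=\max_{0\le p\le p_0}|\partial_\phi v|$, so that $\partial_\phi r=O(M)$. We have $\partial_q\sigma=O(q)$, $\partial_r\sigma=O(q^2)$ and $p\le m\,dq/dp$. Gronwall's inequality therefore gives
\[
|\partial_\phi q|\le CM\int_0^p pq^2\,dp=O(Mq^3).
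\]
As a function of $(p,q,r)$, the real coefficient $\Omega$ satisfies $\partial_q\Omega=O(q^{-3})$. It also satisfies $\partial_r\Omega=O(1)$, because $r$ enters only through $\sigma$. Hence $\partial_\phi\Omega=O(M)$. Differentiating the equation for $v$ and integrating, we obtain
\[
\partial_\phi v(p)=e^{i\int_0^p\Omega}\,\partial_\phi v(0)+O(p_0M).
\]
So $M\le2\rho$ when $p_0$ is small. Let $\Theta_0(L)$ be the value of $\int_0^{p_0}\Omega\,dp$ at $\phi=0$. For other $\phi$ the integral differs from it by $O(p_0\rho)$. We conclude that
\begin{equation}\label{eq:round}
\partial_\phi v(p_0)=i\rho e^{i(\phi+\Theta_0)}\big(1+O(p_0)\big).
\end{equation}
Substitute $p=sL^{-1/2}$. By \eqref{eq:p}, $Lq\ge1+s^2/2m$, with equality in the limit $L\to\infty$ for fixed $s$. Dominated convergence gives
\[
L^{-3/2}\Theta_0(L)\longrightarrow\frac1m\int_0^\infty\frac{ds}{(1+s^2/2m)^2}=\frac\pi{\sqrt{8m}}.
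\]

By \eqref{eq:en}, $v$ is a coordinate on the section $\{p=p_0\}$ near the incoming parabolic trajectory. Let $T$ be the derivative, at that trajectory, of the flow map from this section to $\Upsilon$. It is real-linear and preserves orientation. The curves $\cN c_L$ shrink to $P^u$. So if $p_0$ is fixed small enough and $L$ is large, \eqref{eq:round} gives
\[
y(\phi):=T^{-1}\big(g(x(L,\phi))-P^u\big)=y_L+\rho e^{i\Theta_0}\big(e^{i\phi}+\eta(\phi)\big),\qquad |\eta|,|\eta'|\le\tfrac1{10},
\]
for some $y_L\in\C$. This curve is a radial graph about $y_L$, so its affine image $c_L$ is a radial graph too.

The ray $y(\phi)+te^{i(\phi+\Theta_0)}$, $t>0$, misses the curve. This is because $\eta$ is $\frac1{10}$-Lipschitz, while $|e^{i\psi}-1-t|\ge2|\psi|/\pi$ for $|\psi|\le\pi$ and $t\ge0$. The origin lies inside the curve, so it is not on this ray. Thus $y(\phi)e^{-i(\phi+\Theta_0)}$ never lies in $(-\infty,0]$, and it has a bounded continuous argument. The same is true of $Ty/y$. This proves \eqref{eq:arg} with $\Theta-\Theta_0$ bounded, and hence \eqref{eq:kepler}.
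\end{proof}

\begin{lem}\label{lem:ray}
Let $\epsilon=0$. There is $N_0$ such that, for every $L>0$ and every $y\in\C$, some ray issuing from $y$ meets $c_L$ in at most $N_0$ points.
\end{lem}

\begin{proof}
For $L$ larger than some $L_0$, take a ray pointing away from the center of the radial graph. For $L\le L_0$, write $Z=LW$. The descent from the apex is then given by
\[
\ddot W=-mW(r^2+L^2W^2)^{-3/2},\qquad W(0)=1,\quad \dot W(0)=0,\quad u(0)\in\Gamma_L,
\]
together with the equation for $u$. This problem is analytic up to and including $L=0$, and the first zero of $W$ is simple. Hence the curves $c_L$ with $0\le L\le L_0$ and $a\in I$, where $c_0=\partial\Upsilon$, form a compact subanalytic family. The number of connected components of the fibers of such a family is bounded \cite[Theorem 3.14]{BM}. Apply this to the intersections of the $c_L$ with lines. These intersections are finite sets, since $c_L$ is an analytic Jordan curve.
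\end{proof}

\subsection{Arcs in an annulus}
Let $L_-$ be large, let $L_-<L_+\le\infty$, and put $A=\{L_-\le\ell\le L_+\}\setminus D^s$. A simple arc \emph{crosses} $A$ if it starts on $c_{L_-}$, ends on $c_{L_+}$, and otherwise lies in the interior of $A$. When $L_+=\infty$, the arc is half-open and we require $\ell\to\infty$ along it. Each lift of a crossing arc separates the universal cover of $A$.

If $L_+<\infty$, let $2\pi\tw(\gamma)$ be the increment of $\phi$ along a crossing arc $\gamma$. Comparing endpoints, a lift of $\gamma$ meets at least $|\tw(\gamma)-\tw(\gamma')|-1$ consecutive lifts of any other crossing arc $\gamma'$. Different lifts contribute different components of $\gamma\cap\gamma'$. Therefore
\begin{equation}\label{eq:int}
|\tw(\gamma)-\tw(\gamma')|\le1+\#\{\text{components of }\gamma\cap\gamma'\}.
\end{equation}
Call an arc \emph{tame} if it is a straight segment or lies in one of the curves $c_L$ or $g(c_L)=\cN c_L$.

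\begin{lem}\label{lem:tame}
Let $\epsilon=0$ and $L_+<\infty$. Suppose that $\gamma$ and $\gamma'$ cross $A$, and that $g^j\gamma$ and $g^j\gamma'$ are both tame for some $j\in\Z$. Then $|\tw(\gamma)-\tw(\gamma')|\le2N_0+4$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:ray}, or its mirror image, at an interior point of $g^jB_{L_+}$. We get a segment $s$ such that $g^{-j}s$ crosses $A$ and meets $\gamma$ in at most $N_0$ points. If $g^j\gamma$ is itself a segment, take $s=g^j\gamma$ instead. Choose $s'$ in the same way for $\gamma'$. The set $s\cap s'$ has at most one component. Now apply \eqref{eq:int} along the chain $\gamma,\ g^{-j}s,\ g^{-j}s',\ \gamma'$.
\end{proof}

We now allow any $\epsilon\ge0$ and $L_+\le\infty$. Let $f:A\to\Upsilon$ be continuous and injective, and suppose that three crossing arcs $\mu,\mu',\nu$ satisfy
\begin{equation}\label{eq:three}
f(\mu)\subset B_{L_-}\setminus A,\qquad f(\mu')\cap B_{L_-}=\emptyset,\qquad \nu\cap f(A)=\emptyset.
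\end{equation}
Call a crossing arc \emph{admissible} if it misses $\nu$. Number the lifts $\mu_j$ of $\mu$ and $\nu_j$ of $\nu$ in the direction of increasing $\phi$. Let $\cJ$ be the set of $j$ such that each of $\mu_j,\mu_{j+1}$ meets both $\nu_0$ and $\nu_1$. If $L_+<\infty$, then
\begin{equation}\label{eq:J}
\#\cJ\ge\tw(\nu)-\tw(\mu)-3.
\end{equation}
Intersect the closed strip between $\nu_0$ and $\nu_1$ with the closed strip between $\mu_j$ and $\mu_{j+1}$, and let $K_j\subset A$ be the projection of the result. A point belongs to at most four of the sets $K_j$, and to at most one if it is not on $\mu\cup\nu$.

\begin{lem}\label{lem:stretch}
{\rm(i)} If a compact arc in $A$ meets $\mu$ and $\mu'$, then its image under $f$ contains an admissible arc.

{\rm(ii)} If $\gamma$ is admissible and $j\in\cJ$, then $f(\gamma\cap K_j)$ contains an admissible arc.

{\rm(iii)} Suppose the $K_j$ are compact. For each sequence $(j_l)\in\cJ^{\Z}$ there is an $f$-orbit $(x_l)$ with $x_l\in K_{j_l}$. For $i\ne j$ in $\cJ$, the maximal invariant subset of $K_i\cup K_j$ has entropy at least $\log2$.
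\end{lem}

\begin{proof}
In (i), the image joins the two components of $\Upsilon\setminus A$ and misses $\nu$. For (ii), lift $\gamma$ between $\nu_0$ and $\nu_1$. The lift separates $\nu_0$ from $\nu_1$, so it meets $\mu_j$ and $\mu_{j+1}$. It thus has a subarc joining them inside the strip between them. Since $\mu\cap\mu'=\emptyset$, that subarc meets a lift of $\mu'$, and (i) applies.

By (i) and (ii) every finite itinerary occurs, and compactness gives the bi-infinite ones. A full orbit in $A$ avoids $\mu\cup\nu$ by \eqref{eq:three}. So the itinerary defines a continuous map from the maximal invariant subset of $K_i\cup K_j$ onto the full shift on two symbols.
\end{proof}

\begin{lem}\label{lem:katok}
If $g$ has positive entropy on a compact invariant subset of $\Upsilon\setminus D^s$, then $\fM$ has a horseshoe.
\end{lem}

\begin{proof}
The set lies in the interior of a compact annulus bounded by two curves $c_L$. The restriction of $g$ to this annulus extends to a smooth diffeomorphism of $S^2$. By the variational principle and Ruelle's inequality, the set supports an ergodic hyperbolic measure of positive entropy. Katok's theorem states that every neighborhood of the support of such a measure contains a hyperbolic horseshoe; see \cite{Kat} and \cite[Theorem S.5.9]{KH}. In a small neighborhood this is a horseshoe of $g$, and so it gives one for the return map $g^2$.
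\end{proof}

\subsection{Recurrence against twist}
Let $\epsilon=0$. For $j\ge1$ define
\[
\ell_j=\max_{x\in\Upsilon}\ \min\{\ell(x),\ell(g^jx)\}\in(0,\infty].
\]
Thus $g^jB_L$ meets $B_L$ exactly when $L\le\ell_j$, and $\ell_j=\infty$ exactly when $g^j(P^s)=P^s$. Each $\ell_j$ is continuous in $a$.

\begin{prop}\label{prop:main}
For each compact interval $I\subset(0,\infty)$ there is $L_*$ with the following property. If $a\in I$, $\epsilon=0$, and
\[
\max\{L_*,\ell_1,\dots,\ell_{n-1}\}<\ell_n<\infty
\]
for some $n\ge1$, then $\fM$ has a horseshoe and infinitely many brake orbits.
\end{prop}

\begin{proof}
Put $L=\ell_n$. Below, $c$ and $C$ are positive constants depending only on $I$. The disks $B_L,gB_L,\dots,g^nB_L$ have pairwise disjoint interiors, and $g^{\pm n}B_L$ meets $B_L$. By \eqref{eq:area}, for $L_*$ large,
\begin{equation}\label{eq:n}
n\le CL,\qquad |B_{0.6L}|<2|B_L|.
\end{equation}
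It follows that
\begin{equation}\label{eq:both}
\text{no set of area at most $|B_{0.6L}|$ contains both $B_L$ and $g^jB_L$, for $0<|j|\le n$.}
\end{equation}
Take $A=\{0.7L\le\ell\le0.8L\}$ and $f=g^n|_A$.

\smallskip\emph{Step 1: crossing arcs.}
Let $j=\pm n$ and $s\in\{0.6L,0.9L\}$. The disk $g^jB_s$ meets $B_L$. By \eqref{eq:both}, it neither contains $B_L$ nor lies in $B_{0.7L}$. So its boundary meets $B_L$ and leaves $B_{0.7L}$, and therefore contains an arc crossing $A$. We obtain crossing arcs
\[
\nu\subset g^n(c_{0.9L}),\qquad \mu\subset g^{-n}(c_{0.9L}),\qquad \mu'\subset g^{-n}(c_{0.6L}),
\]
and they satisfy \eqref{eq:three}. Put $\gamma_n=\nu$ and $\gamma_{-n}=\mu$.

Let $0<|j|<n$. By \eqref{eq:both}, some point of $B_L$ lies on a curve $g^j(c_s)$ with $s<0.6L$. This curve encloses more area than $B_{0.7L}$ has, so it leaves $B_{0.7L}$. Hence it contains an arc $\gamma_j$ crossing $A$.

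\smallskip\emph{Step 2: their twists.}
Let $\gamma_0^+$ be a crossing arc on a ray from $P^s$. Let $\gamma_0^-$ be a crossing arc whose image under $g$ is on a ray from $P^u$. By \eqref{eq:arg} and \eqref{eq:kepler},
\[
\tw(\gamma_0^+)\ge2cL^{3/2},\qquad \tw(\gamma_0^-)\le-2cL^{3/2}.
\]
In the chain $\gamma_0^+,\gamma_1,\dots,\gamma_n$, the arcs with indices $j$ and $j+1$ are both made tame by $g^{-j}$. In the chain $\gamma_0^-,\gamma_{-1},\dots,\gamma_{-n}$, the arcs with indices $-j$ and $-j-1$ are both made tame by $g^{j+1}$. By Lemma \ref{lem:tame} and \eqref{eq:n}, the twist changes by at most $(2N_0+4)CL$ along each chain. So for $L_*$ large,
\begin{equation}\label{eq:big}
\tw(\nu)\ge cL^{3/2},\qquad \tw(\mu)\le-cL^{3/2}.
\end{equation}

\smallskip\emph{Step 3: the horseshoe.}
The map $f$ is induced by the flow outside the set $Q=\{g^{-j}(P^s):0\le j<n\}$. By \eqref{eq:J}, \eqref{eq:n} and \eqref{eq:big}, $\#\cJ\ge4n+2$ for $L_*$ large. So there are $i\ne j$ in $\cJ$ such that $K_i\cup K_j$ misses $Q$. Let $\Lambda$ be the maximal $f$-invariant subset of $K_i\cup K_j$. Then $\Lambda\cup g\Lambda\cup\dots\cup g^{n-1}\Lambda$ is compact and $g$-invariant, and it misses $P^s$. It has positive entropy by Lemma \ref{lem:stretch}. Lemma \ref{lem:katok} gives a horseshoe.

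\smallskip\emph{Step 4: brake orbits.}
The crossing arc $b=A\cap\{\phi=0\}$ has twist zero. By \eqref{eq:big}, a lift of $b$ traverses more than $2n$ of the strips between consecutive lifts of $\mu$. So $b$ has a subarc $b'$ that meets $\mu$ and $\mu'$ and misses $Q$. Also, by \eqref{eq:int} every admissible arc has twist at least $\tw(\nu)-1>1$, and hence meets $b$.

Let $(j_1,\dots,j_l)$ be a word in the two indices of Step 3. By Lemma \ref{lem:stretch}(i) and (ii), there is $x\in b'$ with
\[
f(x)\in K_{j_1},\quad\dots,\quad f^l(x)\in K_{j_l},\quad f^{l+1}(x)\in b .
\]
The points $f(x),\dots,f^l(x)$ avoid $\mu\cup\nu$, so the $2^l$ words give different points $x$. The trajectory of each has zero velocity at two different times, so by reversibility it is a brake orbit. As $l$ is arbitrary, there are infinitely many.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The hypothesis says that $P^s$ is not periodic, so every $\ell_j$ is finite. The sequence $\ell_j$ is unbounded, for otherwise some $B_L$ would have infinitely many disjoint iterates in $\Upsilon$. Apply Proposition \ref{prop:main} to the first $n$ with $\ell_n>L_*$.
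\end{proof}

\section{Proof of Theorem \ref{thm:2}}

In this section $\epsilon=0$, and a prime denotes $d/da$.

\begin{lem}\label{lem:noint}
There is no open interval of values of $a$ on which $P^s$ is periodic with a fixed minimal period $k$.
\end{lem}

\begin{proof}
If $k=1$, then $P^s=P^u$ on the interval. The analytic function $\Im P^s$ then vanishes identically, contrary to Lemma \ref{lem:par}(i).

Let $k\ge2$, and let $J\subset(0,\infty)$ be a maximal such interval. For $a\in J$, consider the trajectory that goes from $P^u$ to $P^s$ in $k-1$ excursions. All time integrals below are taken along it. Its action is
\[
\cA(a)=\int(\dot r^2+\kappa\dot Z^2)\,dt=\int\Big(\frac{\dot r^2+\kappa\dot Z^2}2-\frac{(r^{-1}-1)^2}2+\frac aR\Big)dt.
\]
The second integrand is a Lagrangian for \eqref{eq:ode}, and the trajectory has zero energy for it. Let $(r^s,\dot r^s)$ be the coordinates of $P^s$, so that those of $P^u$ are $(r^s,-\dot r^s)$. The first variation formula gives
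\begin{equation}\label{eq:var}
\cA'=\int\Big(\frac{\kappa'}2\dot Z^2+\frac1R\Big)dt+2\dot r^s\,(r^s)'.
\end{equation}
By Lemma \ref{lem:par}(i), the last term is $O(a)$ for bounded $a$.

We need two bounds, uniform for $a$ in bounded subsets of $(0,\infty)$. On such sets $r_\pm$ can be chosen uniformly, and $\dot Z^2\le2m/r_-$. First,
\begin{equation}\label{eq:R3}
\int R^{-3}\,dt\le C.
\end{equation}
Indeed, each excursion spends a bounded time in $|Z|\le1$ by Sturm comparison, and elsewhere $R^{-3}\le|\ddot Z|/m$, where $\ddot Z$ has one sign during the excursion. Second, if one of the excursions has height $L\ge1$, then \eqref{eq:speed} on $|Z|\le L/2$ gives
\begin{equation}\label{eq:height}
\cA/\kappa\ge\int\dot Z^2\,dt\ge c\sqrt L.
\end{equation}

\smallskip\emph{Step 1: $J=(0,\infty)$.}
Since $Z$ vanishes at both ends of the trajectory,
\[
\int\frac{dt}R=\int\frac{Z^2+r^2}{R^3}\,dt\le\frac1m\int\dot Z^2\,dt+C.
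\]
Suppose that $J$ has an endpoint $a_1\in(0,\infty)$. Near $a_1$, \eqref{eq:var} gives $|\cA'|\le C(\cA+1)$. So $\cA$ stays bounded, and by \eqref{eq:height} so do the heights. By continuity of $g$ and $\ell$, at $a_1$ we still have $g^k(P^s)=P^s$ and $\ell(g^jP^s)<\infty$ for $0<j<k$. Hence $g^{k-1}(P^u)-P^s$ is analytic in $a$ near $a_1$. It vanishes on one side of $a_1$, and thus on both. This contradicts the maximality of $J$.

\smallskip\emph{Step 2: the limit $a\to0$.}
Using $a\kappa'=\kappa-\kappa^2$ and \eqref{eq:en}, we rewrite \eqref{eq:var} as
\[
a\cA'-\cA=\frac12\int\Big((r^{-1}-1)^2-\dot r^2-\kappa^2\dot Z^2\Big)dt+O(a^2).
\]
Multiply the equation $\ddot r=r^{-2}(r^{-1}-1)-arR^{-3}$ by $r-r^2$ and integrate by parts. This gives
\[
\int\Big((r^{-1}-1)^2-\dot r^2\Big)dt=\big[(r-r^2)\dot r\big]+2\int(r-1)\dot r^2\,dt+a\int\frac{r^2(1-r)}{R^3}\,dt.
\]
The boundary term is $O(a^2)$, and $r-1=O(\sqrt a)$ on $\fM$ because $u\in\overline\Upsilon$. Together with \eqref{eq:R3}, we get $|a\cA'-\cA|\le C\sqrt a\,(\cA+a)$, that is,
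\[
|(\cA/a)'|\le Ca^{-1/2}(\cA/a+1).
\]
Since $a^{-1/2}$ is integrable at $0$, the ratio $\cA/a$ is bounded as $a\to0$. By \eqref{eq:height}, the heights are bounded too.

On the other hand, $P^u=O(a)$. So at the start of the first excursion $\dot Z^2=2m/r-|u|^2/\kappa\to16$. Since $r\to1$ uniformly on $\fM$, \eqref{eq:speed} shows that the same quantity equals $16\big(1-(1+L^2)^{-1/2}\big)+o(1)$, where $L$ is the height of that excursion. Thus $L\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\mathcal B$ be the set of mass ratios whose critical surface has no horseshoe. Having a horseshoe is an open condition on $(\beta,\fe)$. So $\mathcal B$ is closed, and $\delta(\beta)$ exists for every $\beta\notin\mathcal B$.

Suppose that distinct values $a_i$ corresponding to points of $\mathcal B$ converge to $a_0\in(0,\infty)$. By Theorem \ref{thm:1}, $P^s$ is periodic at $a_0$, with some minimal period $k$. So $\ell_1,\dots,\ell_{k-1}$ are bounded near $a_0$, while $\ell_k(a_i)\to\infty$. Proposition \ref{prop:main} forces $\ell_k(a_i)=\infty$ for large $i$. The function $g^{k-1}(P^u)-P^s$ is analytic near $a_0$ and vanishes at these $a_i$, hence identically. This contradicts Lemma \ref{lem:noint}.
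\end{proof}

Corollary \ref{cor} follows from Theorem \ref{thm:2} and the Smale--Birkhoff theorem.

\section{Proof of Theorem \ref{thm:3}}\label{sec:super}

Let $\epsilon>0$. The map $g$ is injective and its image misses $D^u$. So the disks $D^u,gD^u,g^2D^u,\dots$ are pairwise disjoint for as long as they are defined. Hence there is a least $k\ge1$ such that $D':=g^{k-1}(D^u)$ meets $D^s$, and
\begin{equation}\label{eq:k}
k\le|\Upsilon|/|D^s|.
\end{equation}
The map $G=g^{k-1}$ is an analytic diffeomorphism on a neighborhood of $D^u$. If $D'=D^s$, then the parameters lie in $\cE$. We now prove the conclusions of (i) under the assumption $D'\ne D^s$. This will also show that $\cE=\{D'=D^s\}$.

\begin{proof}[Proof of (i)]
The disks $D'$ and $D^s$ intersect and have equal areas, so neither contains the other. Thus the boundary of each meets the other disk without being contained in it. We can therefore choose three short compact arcs:
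\begin{itemize}
\item $\hat\nu\subset\partial D'$, meeting $D^s$ exactly at its final point;
\item $\hat\mu$, meeting $D^u$ exactly at its final point, with $G(\hat\mu)\subset\partial D^s$;
\item $\hat\mu'$, meeting $D^u$ exactly at its final point, with $G(\hat\mu')\cap D^s=\emptyset$.
\end{itemize}
Take $L_-$ so large that $G$ is defined on $\cN B_{L_-}$, the arc $G(\hat\mu')$ misses $B_{L_-}$, and the arcs $\hat\nu$, $\cN\hat\mu$, $\cN\hat\mu'$ start outside $B_{L_-}$. Let $A=B_{L_-}\setminus D^s$ and $f=G\circ g$. Delete the final points of the three arcs. Then the terminal parts $\nu,\mu,\mu'$ of $\hat\nu,\ g^{-1}\hat\mu,\ g^{-1}\hat\mu'$ cross $A$. They satisfy \eqref{eq:three}, because $f(A)$ misses $D'$.

The argument about $P^s$ is bounded along $\hat\nu$, and the argument about $P^u$ is bounded along $\hat\mu$ and $\hat\mu'$. By \eqref{eq:arg},
\begin{equation}\label{eq:inf}
\phi\to+\infty\ \text{ along }\nu,\qquad \phi\to-\infty\ \text{ along }\mu\text{ and }\mu'.
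\end{equation}
It follows that $\cJ$ contains all large integers, that every $K_j$ is compact, and that $\min_{K_j}\ell\to\infty$ as $j\to\infty$. Lemmas \ref{lem:stretch} and \ref{lem:katok} give a horseshoe. An itinerary with $j_l\to\infty$ as $|l|\to\infty$ gives an oscillatory trajectory.

By \eqref{eq:inf}, a compact subarc of $\nu$ meets $\mu$ and $\mu'$. By Lemma \ref{lem:stretch} and compactness, this subarc contains a point whose forward iterates under $f$ all lie in one $K_j$. Since $\nu\subset\partial D'$, the trajectory of this point is parabolic in the past and bounded in the future.
\end{proof}

\begin{proof}[Proof of (ii)]
At a parameter outside $\cE$, we have just found a point of $\partial D^u$ on which all iterates of $g$ are defined. Fix an integer $N>|\Upsilon|/|D^s|$. For nearby parameters this inequality persists, and $g^N$ is still defined at some point of $\partial D^u$. By \eqref{eq:k} this is impossible on $\cE$. So $\cE$ is closed.

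Near a point of $\cE$, the integer $k$ is constant and $\partial D'$ is close to $\partial D^s$. Parametrize $\partial D^u$ by $s\in S^1$ as in Lemma \ref{lem:par}(ii). Let $\Delta(a,\epsilon,s)$ be the signed distance from the corresponding point of $G(\partial D^u)$ to $\partial D^s$. This function is analytic, and $\cE$ is locally the zero set of the analytic function $\int\Delta^2\,ds$.

Suppose one of these local functions is identically zero. Then the interior of $\cE$ is non-empty, and it is closed in $\mathcal S$ by analytic continuation. So $\cE=\mathcal S$ and $k$ is constant. By \eqref{eq:area}, $|\Upsilon|/|D^s|\to1$ as $a\to0$ with $\epsilon$ fixed, so \eqref{eq:k} gives $k=1$. Thus $D^s=\cN D^s$ for all parameters. Letting $\epsilon\to0$, we find that $P^s(a)$ is real for all $a$, contrary to Lemma \ref{lem:par}(i).
\end{proof}

\begin{proof}[Proof of (iii)]
By (ii), each segment $\{a\}\times(0,1/2)$ either lies in $\cE$ or meets it in a closed discrete subset. The values of $a$ of the first kind have no accumulation point in $(0,\infty)$, since otherwise a local defining function would vanish identically. Add the corresponding values of $\beta$ to $\mathcal B$. For every other $\beta$, Theorem \ref{thm:2} prevents the energies without a horseshoe from accumulating at the critical level.
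\end{proof}

\section{Proof of Theorem \ref{thm:4}}\label{sec:brake}

If $\epsilon=0$ and $P^s$ is not periodic, then Proposition \ref{prop:main} applies, as in the proof of Theorem \ref{thm:1}.

On $\mathcal S\setminus\cE$, take $A$ and $f$ from Section \ref{sec:super}. By \eqref{eq:inf}, the arc $b=A\cap\{\phi=0\}$ meets $\mu$, $\mu'$ and every admissible arc. The second paragraph of Step 4 in the proof of Proposition \ref{prop:main} then applies with any two indices in $\cJ$.

Suppose next that $\epsilon=0$ and $P^s$ has minimal period $k$, or that the parameters lie in $\cE$. In both cases $G=g^{k-1}$ is an orientation-preserving diffeomorphism from a neighborhood of $D^u$ to a neighborhood of $D^s$, and $G(D^u)=D^s$. As $L\to\infty$, the curve $g(x(L,0))$ approaches $D^u$, and its argument about $P^u$ tends to $+\infty$. So $g^k(x(L,0))$ approaches $D^s$, and its argument about $P^s$ tends to $+\infty$. By the second identity in \eqref{eq:arg}, its coordinate $\phi$ also tends to $+\infty$. This coordinate therefore lies in $2\pi\Z$ for arbitrarily large $L$. For each such $L$, the trajectory of $x(L,0)$ has zero velocity at two different times. We obtain brake orbits of arbitrarily large height.

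Finally, let $\fM$ be compact. The section $\{p_z=0,\ z>0\}$ is a global surface of section \cite{HLOSY}. It projects diffeomorphically onto a bounded domain of the form $\{|p_r|<w(r)\}$. Its return map preserves area and is reversible under $p_r\mapsto-p_r$. A change of variables $(r,p_r)\mapsto(\psi(r),p_r/\psi'(r))$ makes the domain a round disk and keeps both properties. Kang \cite[Corollary 1.2]{Ka} proved that an area-preserving reversible homeomorphism of the open disk with more than one periodic point has infinitely many symmetric periodic points. The hypothesis holds by \cite[Corollary 1.3]{HLOQS}. A symmetric periodic point lies on an orbit invariant under $(p_r,p_z)\mapsto(-p_r,-p_z)$, and such an orbit is a brake orbit. \qed

\appendix
\section{Proof of Lemma \ref{lem:par}}\label{app}

We parametrize the parabolic trajectories by the limiting eccentricity vector $w$ of the binary. Let $(a,w)$ range over $\mathcal K=[0,a_1]\times\{|w|\le w_1\}$, with $w_1<1$. Fix a large $Z_0$. Use the time $\theta$ given by $d\theta=r^{-2}dt$, with $\theta=0$ when $Z=Z_0$. Write
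\[
X=Z^{3/2},\qquad X_0=Z_0^{3/2},\qquad u=e^{i\theta}(w+a\xi),\qquad |w|^2=2\epsilon.
\]
For an outgoing trajectory with $\xi\to0$, the equation for $u$ and the energy relation read
\begin{equation}\label{eq:fix}
\begin{aligned}
\xi(\theta)&=i\int_\theta^\infty e^{-is}(r/R)^3\,ds,\\
X(\theta)&=X_0+\frac{3\sqrt m}2\int_0^\theta r^2\Big(\frac{2Z}R-Z\big(2\Re(\bar w\xi)+a|\xi|^2\big)\Big)^{1/2}ds,
\end{aligned}
\end{equation}
where $r=(1+\Re u)^{-1}$. These equations are regular at $a=0$.

\smallskip\emph{Existence and analyticity.}
Complexify $a$, $X$, and the two real components of each of $w$ and $\xi$. Put
\[
r_w=\big(1+\Re(e^{i\theta}w)\big)^{-1},\qquad X^0(\theta)=X_0+\frac{3\sqrt{2m}}2\int_0^\theta r_w^2\,ds.
\]
On a small complex neighborhood of $\mathcal K$, independent of $Z_0$, we have $|\arg X^0|\le\pi/4$, and $|X^0|$ is comparable to $X_0+\theta$. On continuous functions of $\theta\ge0$, use the norms
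\[
\|\xi\|=\sup\,(X_0+\theta)|\xi|,\qquad \|X\|=\sup\frac{|X|}{X_0+\theta}.
\]
Consider the domain $\|\xi\|<M$, $\|X-X^0\|<\delta_0$, with $\delta_0$ small and fixed. On it,
\[
r-r_w=O(X_0^{-1}),\qquad Z\xi=O(X_0^{-1/3}),\qquad Z/R-1=O(X_0^{-4/3}),
\]
with constants depending on $M$. So for large $X_0$ the right-hand side of \eqref{eq:fix} is a holomorphic map on this domain. Its values satisfy $\|\xi\|\le C$, with $C$ independent of $M$, and $\|X-X^0\|=O(X_0^{-1/3})$. For $M\geq2C$ and $X_0$ large, it maps the domain into the concentric one of half the size.

By the Earle--Hamilton theorem \cite{EH}, a holomorphic map sending a bounded domain of a Banach space strictly inside itself has a unique fixed point, to which all its iterates converge. As a bounded limit of iterates, the fixed point is holomorphic in the parameters, and it is real when they are real.

For $a>0$, the equation for $u$ and the energy relation imply the equation for $Z$, because $\dot Z>0$. For $a=0$ the equation for $Z$ follows by continuity. The resulting trajectory is parabolic. Followed backwards, it reaches $Z=0$ transversely, at a point $\Pi(a,w)$ that is analytic on $\mathcal K$. On $Z=Z_0$ we have $u=w+O(X_0^{-1})$, and by Cauchy's estimates this holds in $C^1$. Hence $\Pi(a,\cdot)$ embeds the circle $|w|^2=2\epsilon$ in $D^s$.

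\smallskip\emph{Identification of $D^s$.}
Conversely, a trajectory escaping with $\dot Z\to0$ satisfies \eqref{eq:speed} with $L=\infty$. So $\dot Z^2=(2m/Z)(1+O(Z^{-2}))$, and $X$ is comparable to $X_0+\theta$. Then $e^{-i\theta}u$ converges to some $w$ with $|w|^2=2\epsilon$, and \eqref{eq:fix} holds. These equations show that $(\xi,X)$ lies in our domain, provided $M$ and then $X_0$ were chosen large enough. So $\Pi$ gives all parabolic points of $D^s$.

If $\epsilon=0$, then $\dot Z^2\le2m/R$, so every escape is parabolic and $D^s=\{\Pi(a,0)\}$. Let $\epsilon>0$. The quantity $\dot Z^2/2-m/Z$ increases while $Z,\dot Z>0$, so escaping with positive limiting speed is an open condition. Thus the boundary of the compact set $D^s$ lies in the embedded circle. As an intersection of the disks $B_L$, the set $D^s$ contains the disk bounded by that circle, and hence equals it. Continuity of $\Pi$ gives the limit as $\epsilon\to0$. This proves (ii).

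\smallskip\emph{The sign of $\Im P^s$.}
Take $w=0$ and move the origin of $\theta$ to the crossing of $Z=0$. Then
\[
P^s(a)=ia\int_0^\infty e^{-i\theta}(r/R)^3\,d\theta .
\]
At $a=0$ we have $r=1$, $\theta=t$ and $\dot Z=4(1+Z^2)^{-1/4}$. For $Z\le2$ this gives $t\le5^{1/4}/2<\pi/3$. By dominated convergence,
\begin{align*}
\lim_{a\to0}\frac{4\Im P^s(a)}a=\int_0^\infty\frac{\cos t(Z)}{(1+Z^2)^{5/4}}\,dZ
&\ge\frac12\int_0^2\frac{dZ}{(1+Z^2)^{3/2}}-\int_2^\infty\frac{dZ}{Z^{5/2}}\\
&=\frac1{\sqrt5}-\frac1{3\sqrt2}>0.
\end{align*}
This proves (i). \qed

\end{document}
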